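# A short proof of the mean-field limit for the Capasso–Flandoli angiogenesis model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capasso and Flandoli proved a mean-field limit for Langevin particles that are coupled to a chemical field, branch from their past trajectories, and die on meeting them. We give a short, self-contained proof. A single deterministic stability estimate yields existence, uniqueness and convergence, with no tightness argument. A single supermartingale controls the size of the population. The proof works under weaker hypotheses and also gives an algebraic rate.

## 1. Introduction

**Known results.** In the model of Capasso and Flandoli [1], vessel tips follow Langevin dynamics driven by a growth factor. New tips are born at existing tips and along the whole vessel network, and the network absorbs both tips and growth factor. Theorem 1 of [1] states that the empirical measure of the tips and the growth factor converge in probability, uniformly in time, to the solution of a kinetic PDE system. Theorem 2 states that this system has a unique measure-valued solution. No rate is given.

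To my knowledge, [1] contains the only previous proof. Later mean-field limits for branching diffusions use coupling [2, 3], weak convergence [4] or a master equation [5]. They do not treat births along the network, whose rate per tip is unbounded. Direct semigroup proofs of laws of large numbers are known for diffusions without branching [6, 7]. These control a stochastic convolution by rough paths or by the Garsia–Rodemich–Rumsey lemma.

**What is new.** We deduce both theorems of [1] from two statements.

* Two paths of measures that almost solve the limit equation are close (Proposition 4). This is deterministic.
* The empirical measure solves the limit equation up to an error of order $N^{-1/2}$ (Proposition 5).

The two proofs compare as follows.

| In [1] | Here |
|---|---|
| Domination by a Cox-type branching process, and Wald's identity (§5.3) | One supermartingale |
| First and second derivative estimates for the field, then bounds in probability (§§5.1, 5.2, 5.4) | One deterministic linear inequality, (8) |
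| Aldous' criterion, tightness of the fields, identification of limit laws (§5.5) | Doob's inequality and the stability estimate |
| A separate uniqueness proof (§6) | The stability estimate with zero error |

No stochastic convolution appears, and no result of [1] is used.

**Credit.** Duhamel's formula for the free Langevin semigroup, with a velocity weight and a $t^{-1/2}$ gradient bound, comes from the uniqueness proof in [1]. It is used there in weighted total variation, which is too strong for empirical measures. We use a weaker distance and allow an error term. Deducing a particle limit from stability goes back to Kurtz [8] and Dobrushin [9]. Measuring noise in a negative Sobolev norm is standard, see [10]. The shift in Lemma 2 is the device of Guillin and Wang [11], and the supermartingale argument is Khasminskii's non-explosion test.

## 2. The model and the theorem

Fix $d\ge1$ and $T>0$. All times lie in $[0,T]$. Write $z=(x,v)\in E=\mathbb R^d\times\mathbb R^d$ and
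$$w(z)=\sqrt{1+|v|^2},\qquad U(z)=w(z)\sqrt{1+|z|^2}.$$

**Assumptions.**

* $k_1,\sigma,d_1>0$ and $\gamma\ge0$.
* The functions $F:\mathbb R^d\to\mathbb R^d$, $\;S,K_1,K_2:\mathbb R^d\to\mathbb R$ and $\alpha,\beta,h:\mathbb R\to[0,\infty)$ are bounded and Lipschitz.
* $C_0\in C_b^2(\mathbb R^d)$.
* $G\ge0$ satisfies $\int(1+|v|^2)G(v)\,dv<\infty$, and $p_0$ is a probability measure on $E$ with $\langle p_0,U\rangle<\infty$.

These assumptions cover [1]. There $F(\xi)=d_2\xi/(1+\gamma_1|\xi|)^q$ is required to be bounded (that is, $q\ge1$), $S=k_2\delta_A$ is the mollified source, $h(r)=r/(1+r)$, and $G$ and $p_0$ have compact support. If $\alpha,\beta,h$ are given only on $[0,\infty)$, extend them by their values at $0$.

**The limit equation.** A *path* is a family $\mu=(\mu_t)$ of nonnegative measures on $E$, measurable in $t$, with $\sup_t\langle\mu_t,w\rangle<\infty$. This is the class $L^\infty(0,T;\mathcal M_1)$ of [1]. The *network* of $\mu$ is the measure $\ell^\mu_t$ on $\mathbb R^d$ defined by
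$$\langle\ell_t^\mu,a\rangle=\int_0^t\langle\mu_s,|v|\,a(x)\rangle\,ds .$$
With $\Gamma_t=e^{td_1\Delta}$, the *field* $C^\mu\in C([0,T];C_b^1(\mathbb R^d))$ is the solution of
$$C^\mu_t=\Gamma_tC_0+\int_0^t\Gamma_{t-s}\big(S-(K_1*\ell_s^\mu)\,C^\mu_s\big)\,ds. \tag{1}$$
Lemma 1 shows that it exists and is unique.

Put $\bar\phi(x)=\int\phi(x,v)G(v)\,dv$ and
$$L\phi=v\cdot\nabla_x\phi-k_1v\cdot\nabla_v\phi+\tfrac{\sigma^2}2\Delta_v\phi,$$
$$B_t^\mu(\phi)=\big\langle\mu_t,\;F(\nabla C_t^\mu)\cdot\nabla_v\phi+\alpha(C_t^\mu)\bar\phi-\gamma h(K_2*\ell_t^\mu)\phi\big\rangle+\big\langle\ell_t^\mu,\beta(C_t^\mu)\bar\phi\big\rangle .$$
The *residual* of $\mu$, defined for $\phi\in C_b^2(E)$, is
$$r_t^\mu(\phi)=\langle\mu_t-p_0,\phi\rangle-\int_0^t\big[\langle\mu_s,L\phi\rangle+B_s^\mu(\phi)\big]\,ds. \tag{2}$$
The limit system of [1] asks for a path $p$ and a field $C=C^p$ such that
$$r_t^p(\phi)=0\qquad\text{for all } t \text{ and all }\phi\in C_c^\infty(E). \tag{3}$$

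**The particle system.** Start with $N$ independent tips of law $p_0$. Let $Q_t^N=\frac1N\sum_{i\text{ alive}}\delta_{(X_t^i,V_t^i)}$, and let $\ell^N$ and $C^N$ be its network and field. While alive, tip $i$ obeys
$$dX^i=V^i\,dt,\qquad dV^i=\big[-k_1V^i+F(\nabla C_t^N(X^i))\big]dt+\sigma\,dW^i,$$
where the $W^i$ are independent Brownian motions. Births and deaths form marked point processes $\Phi$ and $\Psi$, in the same filtration. Their compensators are, respectively,
$$N\big[\alpha(C_t^N(x))\,Q_t^N(dx\times\mathbb R^d)+\beta(C_t^N(x))\,\ell_t^N(dx)\big]G(v)\,dv\,dt$$
and
$$N\gamma\, h\big(K_2*\ell_t^N(x)\big)\,Q_t^N(dx,dv)\,dt .$$
A priori the system is defined only until births accumulate. We prove that they do not.

**The distance.** For locally Lipschitz $\phi$ on $E$, and measures $m,m'$ that integrate $w$, set
$$\|\phi\|=\operatorname*{ess\,sup}_E\frac{|\phi|+|\nabla\phi|}{w},\qquad D(m,m')=\sup_{\|\phi\|\le1}|\langle m-m',\phi\rangle| .$$

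Throughout, $c$ denotes constants depending only on $T$ and the data. Constants $c_R$ may also depend on $R$.

> **Theorem.**
>
> (i) Exactly one path $p$ satisfies (3). It is weakly continuous in time.
>
> (ii) The particle system does not explode. For all $N\ge1$ and $R\ge1$, with probability at least $1-c/R$,
> $$\sup_{t\le T}\Big(D(Q_t^N,p_t)+\|C_t^N-C_t^p\|_{C_b^1}\Big)\le c_R\,N^{-1/(4d+10)} .$$
> In particular, the left side tends to $0$ in probability.

The distance $D$ dominates the bounded Lipschitz distance, which metrizes weak convergence. So the theorem contains Theorems 1 and 2 of [1]. Since $Q^N$ has jumps, convergence "in $C([0,T];\mathcal M_+)$" there means uniform convergence in time. The choice of metric for the weak topology is immaterial, because $p$ has compact range. The exponent in (ii) is not claimed to be optimal.

## 3. Three elementary estimates

Write $\|a\|_{BL}=\|a\|_\infty+\operatorname{Lip}a$. On $C_b^1$ this is the usual norm. Norms of vectors are summed over components. For $a=a(x)$, the definitions give
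$$\|a\phi\|\le\|a\|_{BL}\|\phi\|,\qquad \|a\|+\big\||v|a\big\|\le3\|a\|_{BL},\qquad\|\bar\phi\|_{BL}\le c\|\phi\|. \tag{4}$$

We shall use the inequality
$$\int_0^t(t-s)^{-1/2}e^{\lambda s}\,ds\le\sqrt{\pi/\lambda}\;e^{\lambda t}. \tag{5}$$
It implies the following form of *Gronwall's lemma*: if $f\ge0$ is bounded and measurable and $f(t)\le a+b\int_0^t(t-s)^{-1/2}f(s)\,ds$ on $[0,t_0]$, then $f(t)\le2ae^{4\pi b^2t}$ there. Indeed, for $\lambda=4\pi b^2$, the number $M=\sup_t e^{-\lambda t}f(t)$ satisfies $M\le a+M/2$.

Given two paths $\mu,\nu$, write $D_t^*=\sup_{s\le t}D(\mu_s,\nu_s)$.

**Lemma 1 (the nonlinear terms).** *For every path, (1) has a unique solution in $C([0,T];C^1_b)$. If $\langle\mu_t,w\rangle\le R$ and $\langle\nu_t,w\rangle\le R$ for all $t$, then for $\phi\in C_b^2(E)$,*
$$\|C_t^\mu-C_t^\nu\|_{C_b^1}\le c_RD_t^*,\qquad |B_t^\mu(\phi)-B_t^\nu(\phi)|\le c_RD_t^*\big(\|\phi\|+\|\nabla_v\phi\|\big). \tag{6}$$

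*Proof.* By (4), the test functions $|v|K_i(y-x)$ have norm at most $c$, uniformly in $y$. Hence
$$\|K_i*\ell_t^\mu\|_{BL}\le c_R,\qquad\|K_i*\ell_t^\mu-K_i*\ell_t^\nu\|_\infty\le cD_t^* . \tag{7}$$
Let $\eta^\mu_t=K_1*\ell^\mu_t$, which is continuous in $t$ for the supremum norm. The heat semigroup satisfies
$$\|\Gamma_ta\|_{BL}\le\|a\|_{BL},\qquad \|\Gamma_ta\|_{BL}\le ct^{-1/2}\|a\|_\infty .$$
By (5), the right side of (1) is therefore a contraction of $C([0,T];C_b^1)$ for the norm $\sup_te^{-\lambda t}\|C_t\|_{BL}$, once $\lambda$ is large. This gives existence and uniqueness.

The same bounds and Gronwall's lemma show that any $u\in C([0,T];C_b^1)$ with $u_t=\Gamma_tu_0+\int_0^t\Gamma_{t-s}(g_s-\eta^\mu_su_s)\,ds$ satisfies
$$\|u_t\|_{BL}\le c_R\Big(\|u_0\|_{BL}+\sup_{s\le t}\|g_s\|_\infty\Big). \tag{8}$$
We apply (8) three times.

* For $u=C^\mu$ it gives $\|C_t^\mu\|_{BL}\le c_R$. The same holds for $\nu$.
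* For $u=C^\mu-C^\nu$ we have $u_0=0$ and $g=(\eta^\nu-\eta^\mu)C^\nu$. This gives the first bound in (6).
* Let $\tau_y$ be translation by $y$, and take $u=\tau_yC^\mu-C^\mu$. Then $g=\tau_yS-S-(\tau_y\eta^\mu-\eta^\mu)\,\tau_yC^\mu$, so $\|u_t\|_{BL}\le c_R|y|$. Thus $\operatorname{Lip}\nabla C_t^\mu\le c_R$.

Consequently each coefficient $a_t^\mu$ among $F(\nabla C_t^\mu)$, $\alpha(C_t^\mu)$, $\beta(C_t^\mu)$ and $h(K_2*\ell_t^\mu)$ satisfies
$$\|a_t^\mu\|_{BL}\le c_R,\qquad\|a_t^\mu-a_t^\nu\|_\infty\le c_RD_t^* . \tag{9}$$
For $s\le t$, it follows that
$$|\langle\mu_s,a_t^\mu\psi\rangle-\langle\nu_s,a_t^\nu\psi\rangle|\le D_t^*\|a_t^\mu\psi\|+R\,\|a_t^\mu-a_t^\nu\|_\infty\|\psi\|\le c_RD_t^*\|\psi\| .$$
For the first three terms of $B$, use this with $s=t$ and $\psi=\partial_{v_j}\phi$, $\bar\phi$, $\phi$. For the last term, take $\psi=|v|\bar\phi$ and integrate over $s\le t$. Together with (4), this proves (6). ∎

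*Remark.* The bounds (9) also justify the usual jump-by-jump construction of the particle system. Since $D(\delta_z,\delta_{z'})\le(w(z)+w(z'))|z-z'|$, the force $F(\nabla C^N_t(X_t^i))$ is, between jumps, a bounded, non-anticipating and locally Lipschitz functional of the trajectories. Picard iteration gives the motion, and an exponential clock gives the next jump.

Next let $Z_t^z=(X_t^z,V_t^z)$ solve $dX=V\,dt$, $dV=-k_1V\,dt+\sigma\,dW$ from $z$, and put $P_t\phi(z)=\mathbb E\,\phi(Z_t^z)$. Then
$$Z_t^z=A_tz+Z_t^0,\qquad A_t(x,v)=\Big(x+\frac{1-e^{-k_1t}}{k_1}v,\;e^{-k_1t}v\Big),$$
and $Z_t^0$ is a centred Gaussian vector whose covariance is smooth in $t$. So $P_t\phi$ is a Gaussian convolution of $\phi$ composed with $A_t$. For $\phi\in C_c^\infty$, the Fourier transform shows that $t\mapsto P_t\phi$ is a smooth curve in the Schwartz space. It satisfies Kolmogorov's equations $\partial_tP_t\phi=LP_t\phi=P_tL\phi$.

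Write $e_\xi(z)=e^{i\xi\cdot z}$ and $\phi=\int\hat\phi(\xi)e_\xi\,d\xi$. We use the $H^{d+2}(\mathbb R^{2d})$ norm
$$\|\phi\|_H^2=\int_{\mathbb R^{2d}}(1+|\xi|^2)^{d+2}|\hat\phi(\xi)|^2\,d\xi .$$

**Lemma 2 (the free motion).** *For $\phi\in C_c^\infty(E)$ and $0<t\le T$,*
$$\|P_t\phi\|_H\le c\|\phi\|_H,\qquad\|P_t\phi\|+\|\nabla_vP_t\phi\|\le ct^{-1/2}\|\phi\| .$$

*Proof.* The matrices $A_t$ and $A_t^{-1}$ are bounded, and $w(Z_t^z)\le(1+|V_t^0|)\,w(z)$. So the random function $\psi(z)=\phi(Z_t^z)$ satisfies
$$\|\psi\|_H\le c\|\phi\|_H,\qquad\|\psi\|\le c(1+|V_t^0|)\|\phi\| .$$
Taking expectations bounds $P_t\phi$ in both norms.

For the gradient, set
$$y(s)=s(1-s/t)^2,\qquad u=(y''+k_1y')/\sigma,\qquad I=\int_0^tu\,dW .$$
Since $|u|\le c/t$, we have $\mathbb E|I|^2\le c/t$. Given $b\in\mathbb R^d$, replace $v$ by $v+b$ and $W$ by $W+b\int_0^\cdot u\,ds$. The trajectory changes by $(y(s)b,\,y'(s)b)$, which vanishes at $s=t$. By the Cameron–Martin formula,
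$$P_t\phi(x,v+b)=\mathbb E\Big[\psi(z)\exp\Big(-b\cdot I-\tfrac12|b|^2\int_0^tu^2ds\Big)\Big].$$
Hence $\nabla_vP_t\phi=-\mathbb E[I\psi]$. As $I$ does not depend on $z$,
$$\|\nabla_vP_t\phi\|\le c\,\mathbb E\big[|I|(1+|V_t^0|)\big]\,\|\phi\|\le ct^{-1/2}\|\phi\|. \qquad∎$$

**Lemma 3 (smoothing).** *If $\|\phi\|\le1$ and $0<\theta\le1$, there is $\phi^\theta\in C_c^\infty(E)$ with*
$$\|\phi^\theta\|\le c,\qquad|\phi-\phi^\theta|\le c\,\theta U,\qquad\|\phi^\theta\|_H+\|L\phi^\theta\|_H\le c\,\theta^{-2d-4}.$$

*Proof.* Fix a smooth $\chi$ with $1_{\{|z|\le1\}}\le\chi\le1_{\{|z|\le2\}}$. Let $\psi(z)=\chi(\theta z)\phi(z)$, and let $\phi^\theta$ be the standard mollification of $\psi$ at scale $\theta$.

We have $\|\psi\|\le c$ and $|\phi-\psi|\le w1_{\{|z|>1/\theta\}}\le\theta U$. Since $w(z')\le2w(z)$ for $|z'-z|\le1$, we also have $\|\phi^\theta\|\le c$ and $|\psi-\phi^\theta|\le c\,\theta w$.

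Finally, $\phi^\theta$ is supported in $\{|z|\le3/\theta\}$, where $w\le4/\theta$. So $|\phi^\theta|\le c/\theta$, and its derivatives of order $j\ge1$ are at most $c\,\theta^{-j}$. All derivatives of $\phi^\theta$ and $L\phi^\theta$ of order at most $d+2$ are therefore bounded by $c\,\theta^{-d-4}$. Their support has volume at most $c\,\theta^{-2d}$, which gives the last bound. ∎

## 4. Stability

Call a path $\mu$ an *$\varepsilon$-solution* if
$$|r_t^\mu(\phi)|\le\varepsilon\|\phi\|_H\qquad\text{for all }t\text{ and all }\phi\in C_c^\infty(E).$$
The $0$-solutions are exactly the solutions of (3). The functional $r^\mu_t$ is bounded on $C_b^2(E)$, so the inequality extends by density to all Schwartz functions.

**Proposition 4.** *Let $\mu$ and $\nu$ be $\varepsilon$-solutions.*

*(a) If $\varepsilon=0$, then $\mu=\nu$.*

*(b) If $\langle\mu_t,U\rangle\le R$ and $\langle\nu_t,U\rangle\le R$ for all $t$, then $\sup_tD(\mu_t,\nu_t)\le c_R\,\varepsilon^{1/(2d+5)}$.*

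*Proof.* In case (a), let $R$ bound $\langle\mu_t,w\rangle$ and $\langle\nu_t,w\rangle$. In case (b) it already does. Put
$$r=r^\mu-r^\nu,\qquad b=B^\mu-B^\nu,\qquad j_s(\psi)=\langle\mu_s-\nu_s,L\psi\rangle+b_s(\psi).$$
The functionals $j_s$ are uniformly bounded on $C_b^2(E)$. By (2),
$$J_t(\psi):=\int_0^tj_s(\psi)\,ds=\langle\mu_t-\nu_t,\psi\rangle-r_t(\psi).$$

Fix $t$ and $\phi\in C_c^\infty(E)$, and let $\phi_s=P_{t-s}\phi$. Then $\phi=\phi_s-\int_s^tL\phi_u\,du$, so Fubini's theorem gives
$$J_t(\phi)=\int_0^t\big[j_s(\phi_s)-J_s(L\phi_s)\big]ds=\int_0^t\big[b_s(\phi_s)+r_s(L\phi_s)\big]ds .$$
Since $L\phi_s=P_{t-s}L\phi$, Lemmas 1 and 2 yield
$$|\langle\mu_t-\nu_t,\phi\rangle|\le c\,\varepsilon\big(\|\phi\|_H+\|L\phi\|_H\big)+c_R\|\phi\|\int_0^t\frac{D_s^*}{\sqrt{t-s}}\,ds. \tag{10}$$
The function $D^*$ is nondecreasing and at most $2R$. Hence the last integral, which equals $\int_0^tD^*_{t-s}\,s^{-1/2}ds$, is nondecreasing in $t$.

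Now take any $\phi$ with $\|\phi\|\le1$, and apply (10) to the function $\phi^\theta$ of Lemma 3.

(a) Let $\theta\to0$. Then $\phi^\theta\to\phi$ pointwise and $|\phi^\theta|\le cw$. By dominated convergence,
$$D_t^*\le c_R\int_0^t\frac{D_s^*}{\sqrt{t-s}}\,ds ,$$
and Gronwall's lemma gives $D^*=0$.

(b) Replacing $\phi$ by $\phi^\theta$ changes $\langle\mu_t-\nu_t,\phi\rangle$ by at most $cR\theta$. Therefore
$$D_t^*\le cR\theta+c\,\varepsilon\,\theta^{-2d-4}+c_R\int_0^t\frac{D_s^*}{\sqrt{t-s}}\,ds .$$
If $0<\varepsilon\le1$, take $\theta=\varepsilon^{1/(2d+5)}$ and apply Gronwall's lemma. If $\varepsilon>1$, use $D^*\le2R$. ∎

## 5. The particle system is an approximate solution

**Proposition 5.** *The particle system does not explode. There is a constant $c_0\geq 1$ such that, for all $N$ and $R$, with probability at least $1-c_0/R$,*
$$\sup_t\langle Q_t^N,U\rangle\le R\qquad\text{and}\qquad Q^N\text{ is a }\sqrt{R/N}\text{-solution}. \tag{11}$$

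*Proof.* Write $Q=Q^N$. Let $n_t$ be the number of births up to time $t$, and let $T_n$ be the time of the $n$-th birth. Apply Itô's formula between jumps and add the jumps. For $\phi\in C_b^2(E)$ or $\phi=U$, and for $t\le T_n$, this gives
$$r_t^Q(\phi)=\langle Q_0-p_0,\phi\rangle+\frac\sigma N\sum_i\int_0^t1_{\{i\text{ alive}\}}\nabla_v\phi(X^i_s,V^i_s)\cdot dW_s^i+\frac1N\int_{(0,t]\times E}\phi\,d\tilde\Phi-\frac1N\int_{(0,t]\times E}\phi\,d\tilde\Psi . \tag{12}$$
Here $\tilde\Phi$ and $\tilde\Psi$ are the compensated point processes. The last three terms, stopped at $T_n$, are local martingales.

*Step 1: moments.* The weight $U$ is chosen so that
$$|LU|+|\nabla_vU|+w\,\bar U\le c\,U. \tag{13}$$
To check this, write $U=w\omega$ with $\omega=\sqrt{1+|z|^2}\ge w$. Both factors have bounded first and second derivatives. So $|\nabla_xU|\le w$ and $|\nabla_vU|+|\Delta_vU|\le c\,\omega$. Also $\omega\le w\sqrt{1+|x|^2}$, which gives $\bar U\le c\sqrt{1+|x|^2}\le c\,\omega$. This proves (13).

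Set
$$Y_t=\langle Q_t,U\rangle+\int_0^t\langle Q_s,U\rangle\,ds+\frac{n_t}N .$$
By (2) and (12), the drift of $\langle Q_t,U\rangle$ is $\langle Q_t,LU\rangle+B_t^Q(U)$. By (13), births along the network contribute at most
$$\|\beta\|_\infty\int_0^t\langle Q_s,|v|\bar U\rangle\,ds\le c\int_0^t\langle Q_s,U\rangle\,ds,$$
and the other terms contribute at most $c\langle Q_t,U\rangle$. The drift of $n_t/N$ is at most $c\,(Q_t(E)+\ell^N_t(\mathbb R^d))\le cY_t$.

So the drift of $Y$ is at most $\lambda Y$, with $\lambda$ independent of $N$ and $n$. The process $e^{-\lambda t}Y_t$, stopped at $T_n$, is thus a nonnegative local supermartingale. Since $\mathbb EY_0=\langle p_0,U\rangle<\infty$, it is a supermartingale, and the maximal inequality gives
$$\mathbb P\Big(\sup_{t\le T\wedge T_n}Y_t\ge R\Big)\le \frac cR .$$
Taking $R=n/N$ shows that $\mathbb P(T_n\le T)\le cN/n\to0$ as $n\to\infty$. So there is no explosion. Letting $n\to\infty$ and using Fatou's lemma, we obtain
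$$\mathbb P\Big(\sup_{t\le T}Y_t>R\Big)\le \frac cR,\qquad\sup_{t\le T}\mathbb EY_t\le c. \tag{14}$$

*Step 2: the residual.* Take $\phi=e_\xi$ in (12). The initial term has variance at most $1/N$. The number of living tips, the total birth rate and the total death rate are each at most $cNY_t$. So each of the three martingales has predictable quadratic variation at most $cN^{-1}(1+|\xi|^2)\int_0^TY_s\,ds$. By Doob's inequality and (14),
$$\mathbb E\sup_t|r_t^Q(e_\xi)|^2\le \frac{c\,(1+|\xi|^2)}N .$$
Define
$$\varepsilon_N^2=\int_{\mathbb R^{2d}}\frac{\sup_t|r_t^Q(e_\xi)|^2}{(1+|\xi|^2)^{d+2}}\,d\xi .$$
Since $(1+|\xi|^2)^{-d-1}$ is integrable on $\mathbb R^{2d}$, we have $\mathbb E\,\varepsilon_N^2\le c/N$.

Fubini's theorem, applied pathwise in (2), gives $r_t^Q(\phi)=\int\hat\phi(\xi)\,r_t^Q(e_\xi)\,d\xi$ for all $\phi\in C_c^\infty(E)$. By the Cauchy–Schwarz inequality, $Q$ is an $\varepsilon_N$-solution. Finally, $\mathbb P(\varepsilon_N^2>R/N)\le c/R$ by Markov's inequality. Together with (14), this proves (11). ∎

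## 6. Proof of the theorem

**Uniqueness.** This is Proposition 4(a). By Lemma 1, the path determines the field.

**Existence.** Let $R_0=2c_0$. For each $N$, the event (11) with $R=R_0$ has positive probability. Choose one realization $\mu^N$ of $Q^N$ from it. By Proposition 4(b), the deterministic sequence $(\mu^N)$ is Cauchy for $D$, uniformly in $t$.

The set $\{m\ge0:\langle m,U\rangle\le R_0\}$ is complete for $D$. Indeed, let $(m_n)$ be a Cauchy sequence in it. Then $\phi\mapsto\lim_n\langle m_n,\phi\rangle$ is a positive linear functional on $C_c^\infty(E)$, hence a Radon measure $m$. Testing with cutoffs of $U$ gives $\langle m,U\rangle\le R_0$. By Lemma 3,
$$D(m_n,m)\le c\sup_{k\ge n}D(m_n,m_k)+cR_0\theta\qquad\text{for every }\theta\in(0,1],$$
so $D(m_n,m)\to0$.

Thus $\mu^N$ converges, uniformly in $t$, to a path $p$ with $\langle p_t,U\rangle\le R_0$. For $\phi\in C_c^\infty(E)$, (2) and (6) give
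$$r_t^p(\phi)=\lim_Nr_t^{\mu^N}(\phi)=0 .$$
So $p$ solves (3).

If $\|\phi\|\le1$, the functions $t\mapsto\langle p_t,\phi^\theta\rangle$ are continuous by (3). By Lemma 3, they converge uniformly to $t\mapsto\langle p_t,\phi\rangle$ as $\theta\to0$. Hence $p$ is weakly continuous.

**Convergence.** Taking $c\ge R_0$ in the statement, we may assume $R\ge R_0$. On the event (11), both $Q^N$ and $p$ are $\sqrt{R/N}$-solutions whose $U$-moments are at most $R$. Proposition 4(b) gives
$$\sup_tD(Q_t^N,p_t)\le c_R\,N^{-1/(4d+10)} .$$
By (6), the same bound holds for $\sup_t\|C_t^N-C_t^p\|_{C_b^1}$. ∎
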